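\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\sd}{\mathrm{sd}}
\newcommand{\err}{\mathrm{err}}

\title{Constant-Size Coresets and Linear-Time Approximation Algorithms for Real-Analytic Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $n$ data points and a function $F(p,\theta)$ measuring how far a point $p$ deviates from a model with parameter $\theta\in\R^b$, we look for a small subset of the points that preserves the fitting error of every $\theta$ up to a factor $1\pm\eps$. Such coresets are classically obtained by linearization when $F$ is a polynomial or a root of one. We show that every real-analytic $F$ on a compact domain has coresets whose size depends only on the model and on $\eps$, and we construct them deterministically in linear time. The size is $O(\eps^{-b/2})$ for the maximum error and $O(\log^b(1/\eps))$ for least squares, and both bounds are optimal. As applications, we show that $O(1/\eps^2)$ labels suffice for active regression with purely relative error, and we give linear-time $(1+\eps)$-approximation algorithms for fitting smooth algebraic shapes, such as ellipsoids and tori of bounded aspect ratio, under Euclidean distance.
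\end{abstract}

\section{Introduction}

Given a set $P$ of $n$ points and a function $F(p,\theta)$, the fitting problem asks for a parameter $\theta$ that minimizes the $\ell_z$-norm of the residuals $F(p,\theta)$, $p\in P$. For $z=2$ this is nonlinear least squares. For $z=\infty$ it includes the width and the minimum-width annulus of a point set. A standard tool for such problems is an $\eps$-coreset, a small weighted subset on which every $\theta$ has nearly the same cost as on $P$~\cite{AHV05,FL11}.

When $F$ is a polynomial in $\theta$, treating each monomial as a new variable gives a linear model of constant dimension. In this way, the authors of~\cite{AHV04} obtained coresets of size $\poly(1/\eps)$ for the extent of polynomials and of their roots; see also~\cite{Chan06}. This yields linear-time approximation schemes for fitting hyperplanes, spheres, and cylinders, which were extended to $z=1,2$ in~\cite{Har07}. Linear models also have bounded total sensitivity~\cite{LS10} and exact least-squares coresets of constant size~\cite{MJF19}.

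When $F$ has no linearization, much less is known. This is the case for sums of exponentials, neural networks with smooth activations, and the distance to an ellipse. The sampling bounds available for nonlinear models depend on a condition number of the data~\cite{EST20,MSSW18} or carry an additive error~\cite{GMH23,LT25,RR25}. If $F$ is analytic, a truncated Taylor series gives a linear model of dimension $O(\log^b(1/\eta))$ with additive error $\eta$. For a relative guarantee, however, $\eta$ must be below the optimal cost, which can be arbitrarily small. Finitely many exact measurements are known to identify an analytic model~\cite{Car26,Son02}, but this does not compare residuals up to a constant factor. As far as we know, it was open whether analytic models have coresets of any size bounded independently of the data.

We answer this question affirmatively. Let $F$ be real-analytic near a compact set $X\times\Theta$, where $P\subset X$ and $\Theta\subset\R^b$. Hidden constants, including the degree of $\poly(1/\eps)$, depend on $F$, $X$, $\Theta$, and $z$, but never on $P$. Our results are listed below and compared with earlier work in Table~\ref{tab}.

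\begin{enumerate}
\item \textbf{\textsf{General norms:}} For every $z\in[1,\infty]$ that is rational or infinite, we compute an $\eps$-coreset of size $\poly(1/\eps)$ and a $(1+\eps)$-approximate minimizer in $O(n+\poly(1/\eps))$ deterministic time. For finite $z$, the total sensitivity is $O(1)$.

\item \textbf{\textsf{Extent:}} In the same time, we compute an $\eps$-kernel of size $O(\eps^{-b/2})$. This size is optimal.

\item \textbf{\textsf{Least squares:}} In the same time, we compute an $\eps$-coreset of size $O(\log^b(1/\eps))$ for $z=2$. This size is also optimal. If the labels of a regression problem are hidden, reading $O(1/\eps^2)$ of them suffices for a $(1+\eps)$-approximation with no additive term.

\item \textbf{\textsf{Smooth shapes:}} For any compact family of smooth compact algebraic hypersurfaces, we find a similar copy of a member that fits $P$ under Euclidean distance within a factor $1+\eps$ of the optimum, in $O(n\cdot\poly(1/\eps))$ time. Here the points, and the position and size of the copy, are unrestricted.
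\end{enumerate}

The coreset results fail if $F$ is only $C^\infty$ or if $\Theta$ is unbounded. All our results come from one structural statement: among any number of functions $F(p,\cdot)$, constantly many generate the others locally, with uniformly bounded analytic multipliers.

\begin{table}[t]
\centering\small
\begin{tabular}{p{.22\textwidth}p{.43\textwidth}p{.26\textwidth}}
\toprule
 & \textbf{Previous} & \textbf{All analytic models}\\
\midrule
Approximation time & $O(n+\poly(1/\eps))$, polynomials and their roots~\cite{AHV04,Har07} & $O(n+\poly(1/\eps))$ (Sec.~\ref{sec:general})\\
Kernel size & $\poly(1/\eps)$, polynomials and their roots~\cite{AHV04} & $O(\eps^{-b/2})$ (Sec.~\ref{sec:extent})\\
Least-squares coreset & $O(1)$, linear models~\cite{MJF19} & $O(\log^b(1/\eps))$ (Sec.~\ref{sec:ls})\\
Number of labels & $O(b/\eps)$, linear models~\cite{CP19}; $\widetilde O(b/\eps^2)$, single-index models with additive error~\cite{LT25} & $O(1/\eps^2)$ (Sec.~\ref{sec:ls})\\
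\bottomrule
\end{tabular}
\caption{Earlier bounds and ours. The last column assumes a fixed model on a compact domain.}
\label{tab}
\end{table}

\subsection{Outline}

Section~\ref{sec:prelim} fixes the notation and the model of computation, and states the two known results that we use.

Section~\ref{sec:ingredients} develops our tools. We define \emph{tame sets} of analytic germs in Section~\ref{sec:tame} and find small generating subsets in Section~\ref{sec:generators}. In Section~\ref{sec:linearization}, we turn these subsets into a substitute for linearization.

Sections~\ref{sec:general}--\ref{sec:shapes} prove the four results above, in order. The lower bounds and counterexamples are in Appendix~\ref{app:lower}.

\section{Preliminaries}
\label{sec:prelim}

A \emph{model} consists of compact semialgebraic sets $X\subset\R^a$ and $\Theta\subset\R^b$, where $b\ge1$, and a real-analytic function $F$ on a neighborhood of $X\times\Theta$. We fix $z\in[1,\infty]$, rational if finite, and assume that $\eps>0$ is sufficiently small.

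The input is a set $P\subset X$ of $n$ points with weights $w_p>0$. We write
\[
f_p(\theta)=w_p^{1/z}F(p,\theta),\qquad \cost(P,\theta)=\big\|(f_p(\theta))_{p\in P}\big\|_z ,
\]
so the weights play no role when $z=\infty$. A subset $P'\subseteq P$ with new positive weights is an \emph{$\eps$-coreset} if $|\cost(P',\theta)-\cost(P,\theta)|\le\eps\cdot\cost(P,\theta)$ for all $\theta\in\Theta$. A union of $\eps$-coresets of disjoint sets is an $\eps$-coreset of their union.

A set or map is \emph{definable} if it is described by a first-order formula over the reals using constants, $+$, $\times$, $<$, and analytic functions restricted to closed boxes. We use a real RAM with the floor function that evaluates finitely many fixed definable maps in $O(1)$ time each. These maps have $O(1)$ arguments and depend only on the model and $z$. This is the usual assumption that subproblems of constant size take constant time. If $F$ is a \emph{Nash} function, that is, both analytic and semialgebraic, then all our proofs can be read with ``Nash'' for ``analytic'' and ``semialgebraic'' for ``definable''. In that case only algebraic operations of constant degree are needed.

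\begin{lemma}[\cite{Ruiz93}; Section 8.2 of~\cite{BCR98} for Nash germs]
\label{lem:ring}
Let $\mathcal O$ be the ring of germs of analytic functions at $0\in\R^k$.
\begin{enumerate}[(i)]
\item $\mathcal O$ is a Noetherian local ring whose maximal ideal $\mathfrak m$ is generated by the coordinates. Hence, by Krull's theorem, $I=\bigcap_N(I+\mathfrak m^N)$ for every ideal $I$.
\item (Weierstrass division) Let $\Psi\in\mathcal O$ be such that $\Psi(0,\dots,0,x_k)$ has finite order $D\ge0$. Then every $\Phi\in\mathcal O$ equals $A\Psi+\sum_{j<D}R_jx_k^j$ for some $A,R_j\in\mathcal O$ with $R_j$ independent of $x_k$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Yomdin--Gromov parametrization, Section 5 of~\cite{PW06}]
\label{lem:param}
Let $(Y_u)$ be a definable family of subsets of a fixed box, each of dimension at most $b$. Then every non-empty $Y_u$ is the union of the images of $O(1)$ $C^2$ maps $(0,1)^b\to Y_u$ whose derivatives of order at most two are $O(1)$. The constants are independent of $u$, and the maps depend definably on $u$.
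\end{lemma}

\section{Ingredients}
\label{sec:ingredients}

This section provides (1) two operations on analytic germs that work uniformly in families, (2) generating subsets of constant size, and (3) a representation of all residuals through these generators.

\subsection{Tame Sets of Germs}
\label{sec:tame}

Here and in Section~\ref{sec:generators}, germs are taken at $0\in\R^b$. We allow $b=0$, in which case germs are constants.

\begin{definition}[Tame set]
A \emph{family} is a set of germs $\{\Phi(u,\cdot)\mid u\in U\}$, where $U$ is a compact subset of some $\R^k$ and $\Phi$ is an $\R^m$-valued analytic map on a neighborhood of $U\times\{0\}$. A set of germs is \emph{tame} if it is contained in a finite union of families. A member is represented by its \emph{code}, which consists of the index of a family and the vector $u$.
\end{definition}

Tameness is preserved by sums, products, taking components, multiplying by numbers in $[-1,1]$, and fixed linear changes of coordinates. In each case the new code is obtained by concatenation.

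We first normalize the members of a tame set so that they stay away from the zero germ. This use of the ideal of Taylor coefficients is standard~\cite{DD88,FY97}.

\begin{lemma}
\label{lem:normalize}
For every tame set $\mathcal F$ of scalar germs, there is a finite union $\mathcal N$ of families that does not contain the zero germ, such that every nonzero $f\in\mathcal F$ equals $c\nu$ with $c>0$ and $\nu\in\mathcal N$. In $O(1)$ time, we can compute $c$ and a code of $\nu$, or report that $f=0$.
\end{lemma}

\begin{proof}
Consider one family $\Phi(u,\theta)=\sum_\alpha a_\alpha(u)\theta^\alpha$, $u\in U$. By compactness, it suffices to handle all $u$ in some closed ball $U_0$ centered at a given $u_0\in U$.

In the ring of germs at $(u_0,0)$, let $I$ be the ideal generated by all $a_\alpha$. It is already generated by those with $\alpha$ in a finite set $J$. By Taylor's formula, $\Phi\in I+\mathfrak m^N$ for every $N$, so $\Phi\in I$ by Lemma~\ref{lem:ring}(i). Thus, if $U_0$ is small enough,
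\[
\Phi(u,\theta)=\sum_{\alpha\in J}a_\alpha(u)H_\alpha(u,\theta)
\]
near $U_0\times\{0\}$, with analytic $H_\alpha$. Let $\Psi(u,\lambda,\theta)=\sum_{\alpha\in J}\lambda_\alpha H_\alpha(u,\theta)$. Let $V$ be the set of all $(u,\lambda)\in U_0\times\R^J$ such that $\|\lambda\|_\infty=1$ and, for every $\alpha\in J$, the coefficient of $\theta^\alpha$ in $\Psi(u,\lambda,\cdot)$ is $\lambda_\alpha$. The set $V$ is compact, and the family given by $\Psi$ and $V$ does not contain zero.

Given $u\in U_0$, let $c=\max_{\alpha\in J}|a_\alpha(u)|$. If $c=0$, then $\Phi(u,\cdot)=0$. Otherwise, let $\lambda_\alpha=a_\alpha(u)/c$. Then $\Phi(u,\cdot)=c\,\Psi(u,\lambda,\cdot)$ and $(u,\lambda)\in V$.
\end{proof}

Next, we show that dividing by a normalized germ preserves tameness.

\begin{lemma}
\label{lem:divide}
Let $b\ge1$, let $\mathcal F$ be a tame set of scalar germs, and let $\mathcal N$ be a finite union of scalar families that does not contain zero. There are an integer $D\ge1$ and finitely many linear coordinate systems with the following property. For every $\nu\in\mathcal N$, there is one of these systems, $\theta=(\theta',\theta_b)$, in which every $f\in\mathcal F$ can be written as
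\[
f=A\nu+\sum_{j<D}R_j(\theta')\,\theta_b^{\,j}.
\]
The germs $A$ and $(R_0,\dots,R_{D-1})$ lie in tame sets depending only on $\mathcal F$ and $\mathcal N$, and their codes can be computed in $O(1)$ time.
\end{lemma}

\begin{proof}
Let $\Psi(v,\cdot)$, $v\in V$, be a family of $\mathcal N$, and fix $v_0\in V$. Since $\Psi(v_0,\cdot)\neq0$, we can choose coordinates in which it has finite order along the $\theta_b$-axis.

Let $\Phi(u,\cdot)$, $u\in U$, be one of the families covering $\mathcal F$, and let $u_0\in U$. We apply Lemma~\ref{lem:ring}(ii) at $(u_0,v_0,0)$ in all the variables $(u,v,\theta)$. It gives
\[
\Phi(u,\theta)=A(u,v,\theta)\Psi(v,\theta)+\sum_jR_j(u,v,\theta')\,\theta_b^{\,j}
\]
near $U_0\times V_0\times\{0\}$, for closed balls $U_0$ and $V_0$ centered at $u_0$ and $v_0$. Thus $A$ and $(R_j)_j$ are families with codes $(u,v)\in U_0\times V_0$.

Finitely many balls $U_0$ cover all codes of $\mathcal F$. The intersection of the corresponding balls $V_0$ is a neighborhood of $v_0$ on which one coordinate system serves every $f$. Finitely many such neighborhoods cover $V$. We take $D$ to be an upper bound on the finitely many orders that occur.
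\end{proof}

\subsection{A Generating Subset of Constant Size}
\label{sec:generators}

By Lemma~\ref{lem:ring}(i), every set of germs has a finite generating subset. That statement bounds neither the number of generators nor the multipliers. We obtain both bounds by following the classical proof of R\"uckert's basis theorem (see~\cite{Ruiz93}), always dividing by the largest germ, and checking that all germs produced remain in fixed tame sets.

\begin{theorem}
\label{thm:generators}
For every tame set $\mathcal F$ of $\R^m$-valued germs, there are an integer $s$ and a tame set $\mathcal G$ of scalar germs such that the following holds. Given $f_1,\dots,f_n\in\mathcal F$, we can compute in $O(n)$ time a non-empty set $Q$ of at most $s$ indices and multipliers $g_{iq}\in\mathcal G$ with
\[
f_i=\sum_{q\in Q}g_{iq}f_q\qquad\text{for all } i.
\]
\end{theorem}

\begin{proof}
We use induction on $b$ and, for fixed $b$, on $m$. Zero germs get zero multipliers, so in the scalar cases we assume that every $f_i$ is nonzero.

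\textbf{Case 1. $b=0$ and $m=1$.} The $f_i$ are numbers. One of largest absolute value generates the others with multipliers in $[-1,1]$.

\textbf{Case 2. $m\ge2$.} We apply the scalar case to the first components, and obtain a set $Q_1$ and multipliers $g_{iq}$. Let $h_i=f_i-\sum_{q\in Q_1}g_{iq}f_q$. Since $|Q_1|$ is bounded, the $h_i$ lie in a tame set that depends only on $\mathcal F$. Their first components vanish. The statement for $m-1$ therefore gives a bounded set $Q_2$ with $h_i=\sum_{q\in Q_2}g'_{iq}h_q$. Substituting the definitions of $h_i$ and $h_q$ expresses $f_i$ through the $f_q$ with $q\in Q_1\cup Q_2$.

\textbf{Case 3. $b\ge1$ and $m=1$.} By Lemma~\ref{lem:normalize}, $f_i=c_i\nu_i$ with $\nu_i\in\mathcal N$. Assume that $c_1$ is the largest $c_i$. Then every $f_i/c_1$ lies in the tame set $\{\lambda\nu\mid0\le\lambda\le1,\ \nu\in\mathcal N\}$. We divide these germs by $\nu_1$ using Lemma~\ref{lem:divide}. In one common coordinate system, this gives
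\[
f_i=A_if_1+c_1R_i ,
\]
where $R_i$ is a polynomial in $\theta_b$ of degree less than $D$. The coefficient vectors of the $R_i$ lie in a fixed tame set of $\R^D$-valued germs in $b-1$ variables. By induction, $R_i=\sum_{q\in Q'}g_{iq}(\theta')R_q$ for a bounded set $Q'$. Hence
\[
f_i=A_if_1+\sum_{q\in Q'}g_{iq}\,(f_q-A_qf_1),
\]
and we take $Q=Q'\cup\{1\}$.

In Cases 2 and 3, each final multiplier is built from members of fixed tame sets by $O(1)$ sums and products, and at most one of finitely many coordinate changes. Thus the multipliers lie in a tame set depending only on $\mathcal F$. The recursion makes $O(1)$ calls in total, and each spends $O(1)$ time per index.
\end{proof}

\subsection{Linearization Relative to the Cost}
\label{sec:linearization}

We return to a model $F$. For $\theta_0\in\Theta$, we apply Theorem~\ref{thm:generators} to the tame set of all germs $\lambda F(p,\theta_0+\cdot)$ with $p\in X$ and $|\lambda|\le1$. Let $\mathcal G$ be the resulting set of multipliers, enlarged by all products of two of them.

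By compactness, the families covering $\mathcal G$ extend to bounded holomorphic functions of $\theta$ on a common polydisc. Let $B$ be a closed cube with center $\theta_0$ and sufficiently small half-side $r$. Then every $F(p,\cdot)$ and every $g=\sum_\alpha g_\alpha(\theta-\theta_0)^\alpha\in\mathcal G$ is analytic near $B$, so identities between these germs hold on all of $B$. Cauchy's estimates give
\begin{equation}
\label{eq:cauchy}
|g_\alpha|\,r^{|\alpha|}=O(8^{-b|\alpha|}).
\end{equation}
Moreover, the derivatives of $g$ of order at most two are $O(1)$ on $B$. Within each family, $g(\theta)$ is $O(1)$-Lipschitz in the code of $g$, uniformly for $\theta\in B$. We fix a finite set $\mathcal B$ of such cubes that covers $\Theta$.

\begin{lemma}
\label{lem:linear}
Given $P$ and numbers $t_p>0$, we can compute in $O(n)$ time, for every $B\in\mathcal B$, a non-empty set $Q_B\subseteq P$ of size $O(1)$ and multipliers $g_{pq}$ such that, on $B$,
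\begin{equation}
\label{eq:linear}
f_p(\theta)=t_p\,h_p(\theta,y(\theta)),\quad\text{where}\quad
y(\theta)=\Big(\frac{f_q(\theta)}{t_q}\Big)_{q\in Q_B},\quad
h_p(\theta,\xi)=\sum_{q\in Q_B}g_{pq}(\theta)\,\xi_q .
\end{equation}
In particular, there is a constant $K\ge1$ such that $Q=\bigcup_BQ_B$ satisfies
\begin{equation}
\label{eq:max}
\max_{p\in P}|f_p(\theta)|/t_p\le K\max_{q\in Q}|f_q(\theta)|/t_q\qquad\text{for all }\theta\in\Theta .
\end{equation}
\end{lemma}

\begin{proof}
After division by the common factor $\max_pw_p^{1/z}/t_p$, the functions $f_p/t_p$ belong to the tame set above, and Theorem~\ref{thm:generators} applies.
\end{proof}

\begin{definition}[Scaling]
Numbers $t_p>0$ form a \emph{scaling} of $P$ if $|f_p(\theta)|\le t_p\cdot\cost(P,\theta)$ for all $p\in P$ and $\theta\in\Theta$. For finite $z$, its \emph{total} is $T=\sum_pt_p^z$. For $z=\infty$, we always take $t_p=1$ and set $T=1$.
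\end{definition}

For a scaling, the vector $y$ in~\eqref{eq:linear} satisfies
\begin{equation}
\label{eq:y}
\|y(\theta)\|_\infty\le\cost(P,\theta)\qquad\text{for all }\theta\in\Theta .
\end{equation}
Therefore, an \emph{additive} error in the multipliers causes only a \emph{relative} error in the cost. Our first use of this fact is to round the multipliers.

\begin{lemma}
\label{lem:snap}
There is a constant $N\ge1$ with the following property. Given a scaling with total $T$ and $0<\delta\le1$, we can compute an $O(T\delta)$-coreset of size $O(\delta^{-N})$ in $O(n+\delta^{-N})$ time. Every $p\in P$ has a representative $p'$ in the coreset with
\begin{equation}
\label{eq:rep}
|f_p(\theta)/t_p-f_{p'}(\theta)/t_{p'}|=O(\delta)\cdot\cost(P,\theta)\qquad\text{for all }\theta\in\Theta,
\end{equation}
where $f_{p'}$ refers to the original weight of $p'$.
\end{lemma}

\begin{proof}
Each point has $O(1)$ multipliers, whose codes lie in bounded sets of constant dimension. We put two points in the same class if, for all $B$ and $q$, their codes have the same family index and lie in the same cell of a grid of side $\delta$. There are $O(\delta^{-N})$ classes, and the floor function finds them within the stated time. We keep one point $p'$ from each class. The multipliers of $p$ and $p'$ differ by $O(\delta)$, so~\eqref{eq:rep} follows from~\eqref{eq:linear} and~\eqref{eq:y}. This settles $z=\infty$.

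For finite $z$, we multiply the weight of $p'$ by $\sum_pt_p^z/t_{p'}^z$, where $p$ ranges over its class. This replaces each term $t_p^z|f_p/t_p|^z$ of $\cost^z$ by $t_p^z|f_{p'}/t_{p'}|^z$. Both quotients are at most $\cost(P,\theta)$ in absolute value. By~\eqref{eq:rep}, the sum therefore changes by $O(T\delta)\cdot\cost(P,\theta)^z$.
\end{proof}

It remains to find a scaling with small total when $z$ is finite. We discard the points for which $f_p$ vanishes on all of $\Theta$. The \emph{sensitivity}~\cite{LS10} of $p$ is $\sigma_p=\sup_\theta|f_p(\theta)|^z/\cost(P,\theta)^z$, taken over all $\theta$ of positive cost. The peeling argument of~\cite{VX12} turns~\eqref{eq:max} into $\sum_p\sigma_p=O(\log n)$. Since~\eqref{eq:max} holds for arbitrary $t_p$, we can remove the logarithm with exponential random variables, a device from sketching~\cite{And17}.

\begin{lemma}
\label{lem:sensitivity}
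For finite $z$, we have $\sum_{p\in P}\sigma_p=O(1)$.
\end{lemma}

\begin{proof}
Let $E_p$, $p\in P$, be independent exponential variables of rate $1$. Let $Q$ be the set in Lemma~\ref{lem:linear} for $t_p=E_p^{1/z}$. Fix $p$ and $\theta$ with $f_p(\theta)\ne0$, and write $a_q=|f_q(\theta)|^z$ and $A=\sum_qa_q$.

If $a_p/E_p>K^za_q/E_q$ for all $q\ne p$, then $p\in Q$ by~\eqref{eq:max}. The variables $K^zE_p/a_p$ and $\min_{q\ne p}E_q/a_q$ are independent and exponential, with rates $a_p/K^z$ and $A-a_p$. Hence
\[
\Pr[p\in Q]\ge\frac{a_p/K^z}{a_p/K^z+A-a_p}\ge\frac{a_p}{K^zA}.
\]
The left side does not depend on $\theta$, so $\sigma_p\le K^z\Pr[p\in Q]$. Summing over $p$ gives $\sum_p\sigma_p\le K^z\,\mathbb E|Q|=O(1)$.
\end{proof}

In Appendix~\ref{app:scaling}, we approximate all sensitivities within a constant factor and obtain the following.

\begin{theorem}
\label{thm:scaling}
A scaling with total $O(1)$ can be computed deterministically in $O(n)$ time.
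\end{theorem}

From now on, we use~\eqref{eq:linear} with this scaling. When $y(\theta)\ne0$, we write $\hat y(\theta)=y(\theta)/\|y(\theta)\|_\infty$.

\section{General Norms}
\label{sec:general}

A grid on $\Theta$ does not give a relative approximation, because the optimal cost may be far smaller than the grid size. We instead place a grid on the pairs $(\theta,\hat y(\theta))$, and solve one problem of constant size in each cell.

\begin{lemma}
\label{lem:candidates}
In $O(n+\poly(1/\eps))$ time, we can compute a set $L\subset\Theta$ of size $\poly(1/\eps)$ such that for every $\theta\in\Theta$, some $\theta'\in L$ satisfies $\|\theta-\theta'\|_\infty\le\eps$ and $\cost(P,\theta')\le(1+\eps)\cost(P,\theta)$.
\end{lemma}

\begin{proof}
If the cost vanishes identically, an $\eps$-net of $\Theta$ suffices. Otherwise, fix $B\in\mathcal B$ and let $H(\theta,\xi)=\|(t_ph_p(\theta,\xi))_{p\in P}\|_z$. Since the total is $O(1)$, the function $H$ is $O(1)$-Lipschitz on $B\times[-1,1]^{Q_B}$. Let $\theta\in\Theta\cap B$. If $y(\theta)=0$, then $\cost(P,\theta)=0$. Otherwise, \eqref{eq:linear} and~\eqref{eq:y} give
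\[
\cost(P,\theta)=\|y(\theta)\|_\infty\,H(\theta,\hat y(\theta))\qquad\text{and}\qquad H(\theta,\hat y(\theta))\ge1 .
\]

We cut $B\times[-1,1]^{Q_B}$ into closed cells of side at most $\delta$. For each cell, let $Z$ be the set of all $\theta\in\Theta$ such that $y(\theta)=\|y(\theta)\|_\infty\,\xi$ for some $\xi$ with $(\theta,\xi)$ in the cell. These sets are compact and cover $\Theta\cap B$. For each non-empty $Z$, we add to $L$ the lexicographically first minimizer $\theta'$ of $\|y\|_\infty$ over $Z$. This point is a definable function of the cell and of the $O(1)$ numbers describing $y$, so it is found in $O(1)$ time.

Let $\theta\in Z$. If $y(\theta')=0$, then $\theta'$ has cost zero. Otherwise $y(\theta)\ne0$ as well, and
\[
\cost(P,\theta')\le\|y(\theta)\|_\infty\big(H(\theta,\hat y(\theta))+O(\delta)\big)\le(1+O(\delta))\,\cost(P,\theta).
\]
We take $\delta$ to be a small constant times $\eps$.
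\end{proof}

Theorem~\ref{thm:scaling} and Lemma~\ref{lem:snap} give an $\eps$-coreset of size $\poly(1/\eps)$. We evaluate every member of $L$ on this coreset and return the best one. After rescaling $\eps$, we have the following.

\begin{theorem}
\label{thm:general}
For every model, we can compute in $O(n+\poly(1/\eps))$ deterministic time an $\eps$-coreset of size $\poly(1/\eps)$ and a parameter $\theta'\in\Theta$ with $\cost(P,\theta')\le(1+\eps)\min_{\theta\in\Theta}\cost(P,\theta)$.
\end{theorem}

\section{Extent}
\label{sec:extent}

Let $\ext(\theta)=\max_{p\in P}F(p,\theta)-\min_{p\in P}F(p,\theta)$. We call $P'\subseteq P$ an \emph{$\eps$-kernel} if, for every $\theta\in\Theta$, replacing $P$ by $P'$ changes each of the maximum and the minimum by at most $\eps\cdot\ext(\theta)$. Such a set is also a $2\eps$-coreset for $z=\infty$.

We begin with a version of Dudley's approximation of convex bodies~\cite{Dud74}.

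\begin{lemma}
\label{lem:envelope}
Let $\psi_1,\dots,\psi_n$ be $C^2$ functions on $(0,1)^b$ whose gradients and Hessians have norm at most a constant $C$. With $O(n/\eps^b)$ evaluations of the functions and their gradients, we can select $O(\eps^{-b/2})$ of them whose maximum is everywhere at least $\max_i\psi_i-\eps$.
\end{lemma}

\begin{proof}
The functions $u_i(x)=\psi_i(x)+C\|x\|^2/2$ are convex. Let $\Gamma$ be a grid of $O(\eps^{-b})$ points such that every point of $(0,1)^b$ is within distance $\eps/(4C)$ of $\Gamma$. For $x\in\Gamma$, let $i(x)$ maximize $\psi_i(x)$, and let $m(x)=x+\nabla u_{i(x)}(x)$.

Consider $x,x'\in\Gamma$, and write $i=i(x)$ and $j=i(x')$. By convexity and $u_i(x')\le u_j(x')$,
\[
\psi_i(x)-\psi_j(x)=u_i(x)-u_j(x)\le\langle\nabla u_i(x)-\nabla u_j(x'),\,x-x'\rangle\le\tfrac14\|m(x)-m(x')\|^2 .
\]
The vectors $m(x)$ lie in a bounded set, which we cut into $O(\eps^{-b/2})$ cells of diameter $\sqrt\eps$. From each occupied cell, we take one $m(x')$ and select $i(x')$. The loss is at most $\eps/4$ on $\Gamma$, and at most $\eps/4+\eps/2$ elsewhere.
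\end{proof}

\begin{theorem}
\label{thm:kernel}
For every model, an $\eps$-kernel of size $O(\eps^{-b/2})$ can be computed in $O(n+\poly(1/\eps))$ deterministic time.
\end{theorem}

\begin{proof}
Fix $p_0\in P$. We use the model $F(p,\theta)-F(p_0,\theta)$ with data points $(p,p_0)\in X\times X$ and $z=\infty$. It has the same kernels as $F$, and its cost is at most $\ext(\theta)$. By~\eqref{eq:rep} with $\delta=\eps$, it suffices to approximate the maximum and minimum of $f_p$ over $\poly(1/\eps)$ representatives.

Fix $B\in\mathcal B$, and let $Y=\{(\theta,\hat y(\theta))\mid\theta\in\Theta\cap B,\ y(\theta)\neq0\}$. This set has dimension at most $b$, lies in a fixed box, and depends definably on $p_0$ and $Q_B$. By Lemma~\ref{lem:param}, it is covered by $O(1)$ maps $\varphi\colon(0,1)^b\to Y$. The functions $h_p\circ\varphi$ have $O(1)$ derivatives up to order two. For each $\varphi$, we apply Lemma~\ref{lem:envelope} to these functions and, separately, to their negatives, with $p$ ranging over the representatives.

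The selected points approximate the maximum and minimum of the $h_p$ within $\eps$ on $Y$. For $\theta\in\Theta\cap B$ with $y(\theta)\ne0$, we have $f_p(\theta)=\|y(\theta)\|_\infty\,h_p(\theta,\hat y(\theta))$, and $\|y(\theta)\|_\infty\le\ext(\theta)$ by~\eqref{eq:y}. If $y(\theta)=0$, then all $f_p(\theta)$ vanish. Hence the $O(\eps^{-b/2})$ points selected over all $B$ and $\varphi$ form an $O(\eps)$-kernel.
\end{proof}

\section{Least Squares}
\label{sec:ls}

In this section, $z=2$.

\subsection{A Coreset of Polylogarithmic Size}

We apply Carath\'eodory's theorem, as is done for linear models in~\cite{MJF19}, to the products of the multipliers.

\begin{theorem}
\label{thm:ls}
For every model, an $\eps$-coreset of size $O(\log^b(1/\eps))$ for $z=2$ can be computed in $O(n+\poly(1/\eps))$ deterministic time.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:general}, we may assume that $n=\poly(1/\eps)$. Let $D=\lceil\log_2(1/\eps)\rceil$, and place in each $B\in\mathcal B$ the equally spaced grid of $(D+1)^b$ points that includes its corners. For $p\in P$, let $V_p$ be the vector consisting of the number $1$ and the values of $g_{pq}g_{pq'}$ at the grid points of $B$, for all $B$ and all $q,q'\in Q_B$. It has $O(D^b)$ entries.

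By Carath\'eodory's theorem, there are $\lambda_p\ge0$, only $O(D^b)$ of them nonzero, with $\sum_p\lambda_pV_p=\sum_pt_p^2V_p$. Gaussian elimination finds them in $\poly(1/\eps)$ time. We keep the points with $\lambda_p>0$ and give them the weights $w_p\lambda_p/t_p^2$. By~\eqref{eq:linear}, the squared cost at $\theta\in\Theta\cap B$ changes by
\[
\sum_{q,q'\in Q_B}y_q(\theta)\,y_{q'}(\theta)\,E_{qq'}(\theta),\qquad\text{where}\quad E_{qq'}=\sum_p(\lambda_p-t_p^2)\,g_{pq}\,g_{pq'} .
\]

Because of the first entry of $V_p$, we have $\sum_p|\lambda_p-t_p^2|\le2T=O(1)$. Thus, by~\eqref{eq:cauchy}, $E_{qq'}$ differs on $B$ by at most $\tau=O(4^{-bD})$ from its Taylor polynomial of degree $D$. Since $E_{qq'}$ vanishes on the grid, this polynomial is at most $\tau$ in absolute value there. For $D+1$ equally spaced nodes, the $i$-th Lagrange polynomial is bounded by $\binom Di$ on the interval that they span. Interpolating in each coordinate therefore bounds the Taylor polynomial by $2^{bD}\tau$ on $B$. Hence $|E_{qq'}|=O(\eps)$ on $B$. By~\eqref{eq:y}, we have an $O(\eps)$-coreset.
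\end{proof}

\subsection{Active Regression}

Let $M(x,\theta)$ be a model. We are given points $x_1,\dots,x_n\in X$ with hidden labels $\ell\in\R^n$, on which we make no assumption. Let $M(\theta)=(M(x_i,\theta))_i\in\R^n$, and let $\theta^*$ minimize $\|M(\theta)-\ell\|_2$.

\begin{theorem}
\label{thm:active}
For every model, $O(1/\eps^2)$ non-adaptively sampled labels determine a parameter $\hat\theta\in\Theta$ such that $\|M(\hat\theta)-\ell\|_2\le(1+\eps)\|M(\theta^*)-\ell\|_2$ with probability at least $0.9$.
\end{theorem}

\begin{proof}
Consider the model $M(x,\theta)-M(x,\theta')$ with parameter set $\Theta\times\Theta$. Points at which it vanishes identically add the same constant to every squared error, so we ignore them. Take a scaling with total $T=O(1)$. We draw indices $i_1,\dots,i_m$ independently with probabilities $\pi_i=t_i^2/T$, and define
\[
\langle u,v\rangle_S=\frac1m\sum_{k=1}^m\frac{u_{i_k}v_{i_k}}{\pi_{i_k}},\qquad\err(u,v)=\langle u,v\rangle_S-\langle u,v\rangle .
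\]
Let $\hat\theta$ minimize $\langle M(\theta)-\ell,M(\theta)-\ell\rangle_S$.

Suppose that $|v_i|\le\gamma t_i$ for all $i$. Then $\err(v,u)$ has mean zero and variance at most $T\gamma^2\|u\|^2/m$, so $\mathbb E|\err(v,u)|=O(\gamma\|u\|/\sqrt m)$.

For each triple $j=(B,q,\alpha)$, let $v^j\in\R^n$ have the entries $t_i\,(g_{iq})_\alpha\,r^{|\alpha|}$, where $r$ is the half-side of $B$. By~\eqref{eq:cauchy}, $|v^j_i|\le\gamma_jt_i$ with $\sum_j\gamma_j=O(1)$. In particular, $\sum_j\|v^j\|=O(1)$. By~\eqref{eq:linear} and~\eqref{eq:y}, every vector $\Delta=M(\theta)-M(\theta^*)$ equals $\sum_j\beta_jv^j$ for some $|\beta_j|\le\|\Delta\|$.

Let $e=\ell-M(\theta^*)$. The sums $\sum_j|\err(v^j,e)|$ and $\sum_{j,k}|\err(v^j,v^k)|$ have expectations $O(\|e\|/\sqrt m)$ and $O(1/\sqrt m)$. By Markov's inequality, for a suitable $m=O(1/\eps^2)$, with probability at least $0.9$ all $\Delta$ satisfy
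\[
|\err(\Delta,e)|\le\eps\|\Delta\|\|e\|\qquad\text{and}\qquad|\err(\Delta,\Delta)|\le\eps\|\Delta\|^2 .
\]
Now let $\Delta=M(\hat\theta)-M(\theta^*)$. The choice of $\hat\theta$ gives $\langle\Delta,\Delta\rangle_S\le2\langle\Delta,e\rangle_S$, and therefore
\[
\|\Delta-e\|^2-\|e\|^2=\|\Delta\|^2-2\langle\Delta,e\rangle\le\eps\|\Delta\|^2+2\eps\|\Delta\|\|e\| .
\]
For $\eps\le1/2$, this implies $\|\Delta\|\le6\|e\|$, so the right side is at most $48\eps\|e\|^2$. Rescaling $\eps$ completes the proof.
\end{proof}

\section{Smooth Shapes}
\label{sec:shapes}

Let $\phi(x,\mu)$ be a polynomial, where $x\in\R^d$ and $\mu$ ranges over a compact semialgebraic set $\mathcal M$. Assume that the sets $S_\mu=\{x\mid\phi(x,\mu)=0\}$ are non-empty and uniformly bounded, and that $\nabla_x\phi\ne0$ on them. A \emph{shape} is a similar copy of some $S_\mu$, or a hyperplane, which we regard as an infinitely large copy. The cost of a shape is the $\ell_z$-norm of its Euclidean distances to the input points.

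Examples are the ellipses and ellipsoids whose axis ratio is at most a fixed constant, and the ring tori whose ratio of radii lies in a fixed closed subinterval of $(0,1)$. Theorem~\ref{thm:general} does not apply directly: the shapes do not form a compact set, and the distance to a shape need not be analytic far from it.

\textbf{Notation.} We add an orthogonal matrix and a base point of $S_\mu$ to the parameter $\mu$, and rescale. We may then assume that $S_\mu$ contains the origin and lies within distance $1/4$ of it, and that every bounded shape through a point $c$ has the form $c+\rho S_\mu$ with $\rho>0$.

\begin{observation}
\label{obs:tube}
There is $r_0\in(0,1)$ such that the signed distance $\sd_\mu(x)$ from $x$ to $S_\mu$ extends to a Nash function near the set of all $(x,\mu)$ with $\mu\in\mathcal M$ and $x$ within distance $r_0$ of $S_\mu$. Moreover, $S_\mu$ is Lipschitz in $\mu$ in the Hausdorff distance.
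\end{observation}

\begin{proof}
Consider the map $(x,\mu,\lambda)\mapsto(x+\lambda\nabla_x\phi/\|\nabla_x\phi\|,\,\mu)$ on the manifold where $\phi=0$ and $\nabla_x\phi\neq0$. On the compact set where $\mu\in\mathcal M$ and $\lambda=0$, it is injective and has an invertible differential. It is therefore a Nash diffeomorphism on a neighborhood of that set. A point is joined to its closest point on $S_\mu$ by a normal segment, so the coordinate $\lambda$ of the inverse is $\sd_\mu$. For $x\in S_\mu$ and $\mu'\in\mathcal M$ near $\mu$, we get $|\sd_{\mu'}(x)|=O(\|\mu-\mu'\|)$.
\end{proof}

Large shapes are described by a single model,
\[
G(x;c,\mu,\kappa)=\frac{\sd_\mu(\kappa(x-c))-\sd_\mu(0)}{\kappa},\qquad\|x\|\le1,\ \ \|c\|\le2,\ \ \mu\in\mathcal M,\ \ 0\le\kappa\le r_0/3 .
\]
The numerator is analytic and vanishes at $\kappa=0$, so $G$ is analytic. For $\kappa>0$, $|G|$ is the distance from $x$ to $c+\kappa^{-1}S_\mu$. For $\kappa=0$, it is the distance to a hyperplane through $c$, and all such hyperplanes occur.

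\begin{theorem}
\label{thm:shapes}
Given $n$ arbitrary points in $\R^d$, we can compute in $O(n\cdot\poly(1/\eps))$ deterministic time a shape whose cost is at most $1+\eps$ times that of any shape. Apart from the floor function, only algebraic operations of constant degree are used.
\end{theorem}

\begin{proof}
Assume that the points do not all coincide. We give each point weight $1/n$, so that costs are $\ell_z$-means. We move the centroid to the origin and scale so that the $\ell_z$-mean of $\|p\|$ is $1$. A shape through the origin has cost at most $1$. By the triangle inequality, every shape of cost at most $1$ contains a point $c$ with $\|c\|\le2$. We consider only shapes with such a point $c$.

Let $J=\lceil\log_2n\rceil$. Let $P_0$ contain the points with $\|p\|\le1$, and let $P_j$, $1\le j\le J$, contain those with $2^{j-1}<\|p\|\le2^j$. These sets partition $P$. By Markov's inequality, at most $n/2^j$ points have $\|p\|>2^j$, so the partition can be found in $O(n)$ time. Fix an integer $k$ with $2^k\ge3/r_0$. We apply Theorem~\ref{thm:general} to $G$ and $2^{-j}P_j$. This gives a set $C_j$ of size $\poly(1/\eps)$ that is an $\eps$-coreset of $P_j$ for all shapes with $\|c\|\le2$ and $\rho\ge2^{j+k}$.

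We now generate candidates such that every shape is matched by one of at most $1+O(\eps)$ times its cost.

\textbf{Case 1. $\rho\le1$.} The $\ell_z$-mean of $\|p-c\|$ is at least $\|c\|$ by convexity, and at least $1-\|c\|$ by the triangle inequality. It is thus at least $1/2$, and the shape has cost at least $1/4$. Hence an $\eps$-net of the parameters $(c,\mu,\rho)$ with $\eps\le\rho\le1$ suffices. We evaluate these candidates on $P$.

\textbf{Case 2. $2^i\le\rho\le2^{i+1}$ with $0\le i<J+k$.} We replace $P_j$ by $C_j$ for all $j\le i-k$. The resulting set $P^{(i)}$ is an $\eps$-coreset for these shapes, and it has $O(n/2^i)+i\cdot\poly(1/\eps)$ points. After scaling by $\lambda=2^{-i}$, the shapes become $\lambda c+\rho S_\mu$ with $\|c\|\le2$ and $1\le\rho\le2$.

Independently of $i$, we cut this parameter set into $O(1)$ compact semialgebraic pieces such that, for each $\lambda\in[0,1]$, any two shapes of a piece have Hausdorff distance at most $r_0/4$. Fix a piece and a reference parameter in it. Call $(x,\lambda)$ \emph{near} if $x$ is within distance $r_0/2$ of the reference shape for $\lambda$. The near pairs form a compact semialgebraic set. By Observation~\ref{obs:tube}, $\rho\cdot\sd_\mu((x-\lambda c)/\rho)$ is a model with these pairs as data points and the piece as parameter set. Its absolute value is the distance to the shape.

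We apply Lemma~\ref{lem:candidates} to the near points of the scaled set $P^{(i)}$. Each shape of the piece has a candidate at Hausdorff distance $O(\eps)$ whose cost on the near points is larger by a factor of at most $1+\eps$. Every other point is at distance at least $r_0/4$ from all shapes of the piece, so its distance changes by a factor $1+O(\eps)$. We evaluate these candidates on $P^{(i)}$.

\textbf{Case 3. $\rho\ge2^{J+k}$, or the shape is a hyperplane.} We apply Theorem~\ref{thm:general} to $G$ and $2^{-J}P$, and evaluate the result on $P$.

We know the cost of each candidate up to a factor $1\pm\eps$, and we return the one with the smallest estimate. The sizes of the sets $P^{(i)}$ sum to $O(n)+\log^2n\cdot\poly(1/\eps)$, which gives the time bound. All models used are Nash functions.
\end{proof}

\section{Future Work}

Our constants come from Noetherianity and compactness, and we have no explicit bounds on them. It would be interesting to bound the number of generators in Theorem~\ref{thm:generators} for concrete classes, such as sums of $k$ exponentials or sigmoid networks of a given size.

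Weierstrass division fails in general quasianalytic classes, and we do not know whether they admit coresets of bounded size. Theorem~\ref{thm:shapes} also leaves open the families that have or approach singularities, such as cones and ellipsoids of unbounded aspect ratio.

\appendix

\section{Proof of Theorem~\ref{thm:scaling}}
\label{app:scaling}

Only finite $z$ needs a proof. We first compute a $\frac12$-coreset of constant size, using the peeling argument of~\cite{VX12} and halving in groups of growing size as in~\cite{Mat95}.

\begin{lemma}
\label{lem:halve}
There is a constant $\gamma>0$ such that, for all sufficiently large $k$, every weighted set of $k$ points has a $k^{-\gamma}$-coreset of size at most $k/2$, computable in $O(k^2)$ time.
\end{lemma}

\begin{proof}
We repeatedly compute and remove the set $Q$ of Lemma~\ref{lem:linear}, with all $t_p=1$. In $O(k^2)$ time, this partitions the points into layers $Q_1,Q_2,\dots$ of size $O(1)$.

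Let $p\in Q_i$. By~\eqref{eq:max}, $|f_p|^z\le K^z\sum_{q\in Q_l}|f_q|^z$ for every $l\le i$. Summing over $l$ shows that the numbers $t_p=Ki^{-1/z}$ form a scaling. Its total is $O(\log k)$. We apply Lemma~\ref{lem:snap} with $\delta$ equal to a large constant times $k^{-1/N}$. The size is then at most $k/2$, and the error is $O(k^{-1/N}\log k)$, which is at most $k^{-1/(2N)}$ for large $k$.
\end{proof}

Let $k_0$ be a large constant. We proceed in rounds $i=0,1,\dots$ as long as the current size $n_i$ is at least $k_0$. In round $i$, we set $k_i=\min\{n_i,\lceil(3/2)^ik_0\rceil\}$, split the points into groups with sizes in $[k_i,2k_i)$, and apply Lemma~\ref{lem:halve} to each group.

Since $n_{i+1}\le n_i/2$, the total time is $\sum_iO(n_ik_i)=O(n)$. The errors sum to
\[
\sum_ik_i^{-\gamma}\le\sum_i\big((3/2)^ik_0\big)^{-\gamma}+\sum_in_i^{-\gamma}=O(k_0^{-\gamma}),
\]
because both sums are dominated by geometric series. For large $k_0$, the final set $P'$ is therefore a $\frac12$-coreset with fewer than $k_0$ points.

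For each $p\in P$, let $t_p=\frac32\sup_\theta|f_p(\theta)|/\cost(P',\theta)$, where $\theta$ ranges over the parameters of positive cost. This is a definable function of $O(1)$ numbers, so it takes $O(1)$ time. Since $\cost(P',\theta)\le\frac32\cost(P,\theta)$, the $t_p$ form a scaling. Since $\cost(P',\theta)\ge\frac12\cost(P,\theta)$, we have $t_p^z\le3^z\sigma_p$. By Lemma~\ref{lem:sensitivity}, the total is $O(1)$. \qed

\section{Lower Bounds}
\label{app:lower}

\paragraph*{Extent}
Let $X=\Theta=[0,1]^b$ and $F(p,\theta)=-\|p-\theta\|^2$, so that $\ext(\theta)\le b$. Let $P$ be a grid with spacing $2\sqrt{b\eps}$. At $\theta=p\in P$, the point $p$ has value $0$ and every other point has value at most $-4b\eps$. Hence every $\eps$-kernel contains all $\Omega(\eps^{-b/2})$ points, and Theorem~\ref{thm:kernel} is optimal.

\paragraph*{Least squares}
Let $X=\Theta=[0,2\pi]^b$, and define the positive analytic function $F$ by
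\[
F(p,\theta)^2=\prod_{j=1}^b\frac3{5-4\cos(\theta_j-p_j)}=\sum_{m\in\mathbb Z^b}2^{-\|m\|_1}e^{\mathrm i\langle m,\theta-p\rangle}.
\]
Let $P=\frac{2\pi}D\{0,\dots,D-1\}^b$, with all weights equal to $D^{-b}$. For any weights $\nu$ on $P$, the $m$-th Fourier coefficient of the squared cost is $2^{-\|m\|_1}\hat\nu(m)$, where $\hat\nu(m)=\sum_p\nu_pe^{-\mathrm i\langle m,p\rangle}$. Let $A_\nu$ be the matrix with entries $\hat\nu(m-m')$ for $m,m'\in\{0,\dots,D-1\}^b$. Its rank is at most the number of nonzero weights. For the original weights, it is the identity matrix.

Let $\nu$ be the weights of an $\eps$-coreset. Since $\cost(P,\theta)^2\le3^b$, the two squared costs differ by at most $3^{b+1}\eps$. Thus each entry of $A_\nu$ differs from that of the identity by at most $3^{b+1}2^{bD}\eps$. This is less than $D^{-b}$ when $D$ is a small constant times $\log(1/\eps)$. Then $A_\nu$ is nonsingular, so the coreset has $D^b=\Omega(\log^b(1/\eps))$ points. Hence Theorem~\ref{thm:ls} is optimal.

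\paragraph*{Necessity of the assumptions}
Let $P$ consist of $n$ distinct points of $[0,1]$. First, let $\Theta=[0,1]^2$ and $F(p,\theta)=\psi(\theta_2-(p-\theta_1)^2)$, where $\psi(x)=e^{-1/x}$ for $x>0$ and $\psi(x)=0$ otherwise. This function is $C^\infty$. For $\theta_1=p$ and small $\theta_2>0$, only $p$ has a nonzero residual.

Second, let $\Theta=[0,1]\times[0,\infty)$ and $F(p,\theta)=1/(1+\theta_2(p-\theta_1)^2)$. This function is analytic. For $\theta_1=p$ and $\theta_2\to\infty$, the residual of $p$ stays $1$ while all others tend to $0$.

In both examples, for every $z$ and every $\eps<1$, each $\eps$-coreset contains all $n$ points.

\end{document}
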